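\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bx}{\mathbf x}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\Ltw}{\mathcal L_{\rm tw}}

\title{\sc Long-Time Validity of Small Noise Expansions for Travelling Waves: a Short Proof by Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Bosch, Hamster and Hupkes proved that small noise expansions of any order around a stable planar wave in a reaction-diffusion system remain accurate over exponentially long times. We give a short proof of their theorem under the original assumptions. After a weighted rescaling, the expansion terms and the residual together form a weakly forced system that is dissipative in a suitable quadratic form. The theorem then follows from It\^o's formula for the exponential of this form. No time transformations, forward integrals, convolution estimates or inductive moment bounds are required.
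\end{abstract}

\section{Introduction}

Our goal in this paper is to give a short proof of the main theorem in \cite{BHH}, which describes how long a small noise expansion around a travelling wave can be trusted. The theorem concerns the system
\begin{equation}\label{eq:spde}
\mathrm dU=[\Delta U+f(U)]\dd t+\sigma g(U)\dd W^Q_t
\end{equation}
for an $\R^n$-valued function $U$ on the cylinder $\mathcal D=\R\times\mathbb T^{d-1}$ with $d\ge1$. The noise is smooth and statistically homogeneous in space, and for $\sigma=0$ there is a spectrally stable planar wave $\Phi_0(x-c_0t)$.

\paragraph{Stochastic freezing}
Extending the deterministic technique of \cite{BT}, Hamster and Hupkes \cite{HH19,HH20} introduced a random phase $\Gamma$ that follows the wave. This phase was adapted to cylinders in \cite{BH}. In \cite{BHH} the perturbation
\[
V(x,x_\perp,t)=U(x+\Gamma(t),x_\perp,t)-\Phi_0(x)
\]
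is expanded as
\begin{equation}\label{eq:decomp}
V=Y_1+\ldots+Y_{r-1}+Z,
\end{equation}
where $Y_j$ is homogeneous of degree $j$ in $\sigma$ and the size $\delta$ of the initial perturbation. On a time interval $[0,T]$ one expects $Y_j$ and $Z$ to have sizes $\alpha^j$ and $\alpha^r$, with $\alpha^2=\delta^2+\sigma^2\ln T$. The main theorem of \cite{BHH} bounds the probability that one of these terms grows to the size of the preceding order. It is the estimate on which the conditional expansions for the speed and shape of the wave in that paper are based.

The original proof deals with two obstacles. First, each $Y_j$ is driven by unbounded polynomials in its predecessors. This is handled by an induction over moment bounds for suprema of stochastic convolutions. Second, freezing creates a term $\sigma^2\tilde\nu(V)\partial_x^2V$ with a random coefficient. This is handled by a random time change, which leads to random evolution families, forward integrals and their maximal regularity.

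\paragraph{Rescaling}
We avoid the first obstacle by considering all orders at once. For a scale $0<\lambda\le1$ we write
\begin{equation}\label{eq:X}
X=\big(\lambda^{-1}Y_1,\ldots,\lambda^{-(r-1)}Y_{r-1},\lambda^{-r}Z\big),\qquad s=\sigma/\lambda .
\end{equation}
Uniformly in $\lambda$, the equation for $X$ has the same form as the equation for $V$: a stable linear part, a quadratic nonlinearity and noise of strength $s$. One therefore expects $X$ to leave a small ball of fixed radius with a probability of order $Te^{-c/s^2}$. The theorem amounts to this statement for $\lambda^{2r}=\eta\alpha^{2(r-1)}$, where $\eta$ is the exit threshold.

\paragraph{Energy estimate}
We avoid the second obstacle by never passing to a mild formulation. Write $A$ for the linearisation about the wave. Transverse to the translational mode, the quadratic form
\begin{equation}\label{eq:int:form}
\norm{v}_{H^k}^2+\kappa\int_0^\infty\norm{e^{tA}v}_{L^2}^2\dd t
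\end{equation}
is dissipated by $A$ at the rate $\norm{v}_{H^{k+1}}^2$ when $\kappa$ is large. This absorbs all the derivative terms created by freezing. It also yields the integrated $H^{k+1}$-bound that is part of the theorem.

\paragraph{Broader context}
The individual tools are classical. The integral in \eqref{eq:int:form} is the solution of the Lyapunov equation \cite{Datko}, and bounding exit probabilities through a stochastic Lyapunov function goes back at least to Kushner \cite{Kushner}. Equivalent norms that make the linearised flow contractive already appear in \cite[\S3]{BH}, where they serve to estimate convolutions. Energy methods were applied to scalar stochastic fronts by Stannat \cite{Stannat}, and expansions for such fronts and for neural fields can be found in \cite{KS,Lang}. Weighting the $j$-th term of an expansion by the $j$-th power of a single scale is familiar from remainder estimates for stochastic Taylor expansions \cite{Azencott,Inahama}. For stability at leading order, concise proofs that reset the phase at discrete times are available \cite{MacLaurin,vanWinden}, but these do not concern the frozen expansion \eqref{eq:decomp}.

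Our contribution is to combine these ideas so that the whole expansion is governed by one energy inequality. We know of no earlier proof of the theorem besides that in \cite{BHH}. We take the definitions from that paper but use none of its estimates. Its separate results on moments and limiting expectations are not revisited here.

\paragraph{Outline}
The setting and the results are described in \S\ref{sec:mr}. We construct the quadratic form in \S\ref{sec:lin} and examine the nonlinearities in \S\ref{sec:sm}. The rescaled system is estimated in \S\ref{sec:tay}, after which the proofs are completed in \S\ref{sec:stb}.

\section{Main Results}\label{sec:mr}

We fix integers $r\ge3$ and $k_*>d/2$ and set
\[
k_j=k_*+r+1-j\quad(1\le j\le r-1),\qquad k_r=k_* .
\]
The term $Y_j$ will be measured in $H^{k_j}$ and the residual $Z$ in $H^{k_r}$. Note that
\begin{equation}\label{eq:k}
k_j+j\le k_*+r+1,\qquad k_i\ge k_j+1\quad\text{for }1\le i<j\le r .
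\end{equation}
Function spaces are taken over $\mathcal D$ unless stated otherwise, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product. We use the norms $\norm{v}_{H^k}=\norm{(1-\Delta)^{k/2}v}_{L^2}$; any equivalent choice only affects the constants. The letter $K$ denotes constants that are independent of $\sigma$, $\delta$, $\lambda$, $\eta$ and $T$.

\subsection{Assumptions}

The following hypotheses are those of \cite{BHH}. They are in force throughout the paper.

\begin{itemize}
\item[(HNL)] The functions $f\in C^{k_*+r+1}(\R^n;\R^n)$ and $g\in C^{k_*+r+2}(\R^n;\R^{n\times m})$ are globally Lipschitz, as are their derivatives up to these orders. Both functions vanish at the points $u_\pm\in\R^n$.

\item[(HTw)] The profile $\Phi_0\in C^2(\R;\R^n)$ solves $\Phi_0''+c_0\Phi_0'+f(\Phi_0)=0$, and $(\Phi_0,\Phi_0')\to(u_\pm,0)$ exponentially as $x\to\pm\infty$. The operator
\[
\Ltw=\partial_x^2+c_0\partial_x+Df(\Phi_0)
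\]
on $L^2(\R;\R^n)$ has an algebraically simple eigenvalue at zero. For some $\beta_{\rm tw}>0$ it has no other spectrum with real part at least $-2\beta_{\rm tw}$.

\item[(Hq)] The covariance is the convolution $Qv=q*v$, where $q\in H^\ell\cap L^1$ for an integer $\ell>2k_1+d/2$. The kernel $q$ is even, takes values in the symmetric $m\times m$ matrices and has a non-negative definite Fourier transform.
\end{itemize}

The wave equation shows that the derivatives of $\Phi_0$ of orders $1$ to $k_*+r+3$ decay exponentially. We write $\psi\in H^2(\R;\R^n)$ for the element in the kernel of the adjoint of $\Ltw$ that has $\int_\R\psi\cdot\Phi_0'\dd x=1$. Both $\Phi_0$ and $\psi$ are viewed as functions on $\mathcal D$ that do not depend on $x_\perp$. The initial perturbation is $\delta V_*$, with $\delta\ge0$ and the following condition on $V_*$.

\begin{itemize}
\item[(H$V_*$)] We have $\norm{V_*}_{H^{k_1}}=1$ and $\langle V_*,\psi\rangle=0$.
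\end{itemize}

Let $(e_i)$ be an orthonormal basis for $L^2_Q=Q^{1/2}(L^2)$, and abbreviate the space $HS(L^2_Q;H^k)$ of Hilbert--Schmidt operators to $HS^k$. A matrix-valued function $h$ acts on $L^2_Q$ by multiplication, with
\begin{equation}\label{eq:hs}
\norm{h}_{HS^k}\le K\norm{h}_{H^k},\qquad 0\le k\le k_1 ;
\end{equation}
see \cite[Lem.~4.5]{BH}. Indeed, this follows from the Leibniz rule, since $\sum_i|\partial^\gamma e_i|^2$ equals the constant $(-1)^{|\gamma|}\operatorname{tr}\partial^{2\gamma}q(0)$ for $|\gamma|\le k_1$.

\subsection{Taylor expansion}

With $A=\Ltw+\Delta_{x_\perp}$, the frozen perturbation satisfies
\begin{equation}\label{eq:V}
\mathrm dV=[AV+F(\sigma,V)]\dd t+G(\sigma,V)\dd W^Q_t,\qquad V(0)=\delta V_* .
\end{equation}
We only need the nonlinearities for small $\norm{v}_{L^2}$, where the cut-offs in their definition are inactive; see Appendix~\ref{app}. Writing $u=\Phi_0+v$, they are then given by
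\begin{equation}\label{eq:FG}
\begin{aligned}
F(\sigma,v)&=\Pi(v)\big[\mathcal N_f(v)+\sigma^2\partial_x\mathcal K_C(v)+\sigma^2\tilde\nu(v)\partial_x^2u\big],\\
G(\sigma,v)&=\sigma\mathcal S(v),\qquad \mathcal S(v)\xi=\Pi(v)[g(u)\xi],
\end{aligned}
\end{equation}
in which
\begin{equation}\label{eq:aux}
\begin{aligned}
\chi(v)&=\langle\partial_xu,\psi\rangle^{-1},&
\Pi(v)h&=h-\chi(v)\langle h,\psi\rangle\partial_xu,\\
b(v)\xi&=-\chi(v)\langle g(u)\xi,\psi\rangle,&
\tilde\nu(v)&=\tfrac12\norm{b(v)}^2_{HS(L^2_Q;\R)},\\
\mathcal N_f(v)&=f(u)-f(\Phi_0)-Df(\Phi_0)v,\quad&
\mathcal K_C(v)&=-\chi(v)g(u)Q[g(u)^\top\psi].
\end{aligned}
\end{equation}
Observe that the range of $\Pi(v)$ is orthogonal to $\psi$.

The statement of the theorem presupposes the local well-posedness of \eqref{eq:V}. We recall it from \cite[Prop.~6.1]{BH}; the underlying existence result and blow-up criterion are \cite[Thm.~3.3]{AV}. Given $T>0$, let $\tau_\infty\in(0,T]$ be the minimum of $T$ and the maximal existence time. There are stopping times $\tau_N\uparrow\tau_\infty$ so that $V$ has paths in $C([0,\tau_N];H^{k_*})\cap L^2(0,\tau_N;H^{k_*+1})$ and satisfies the integrated form of \eqref{eq:V} in $H^{k_*-1}$ on $[0,\tau_N]$. Moreover,
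\begin{equation}\label{eq:blowup}
\mathbb P\Big(\tau_\infty<T,\ \sup_{t<\tau_\infty}\norm{V(t)}_{H^{k_*}}^2+\int_0^{\tau_\infty}\norm{V(t)}_{H^{k_*+1}}^2\dd t<\infty\Big)=0 .
\end{equation}

For a tuple $y=(y_1,\ldots,y_{r-1})$ with $y_i\in H^{k_i}$, consider the curve
\begin{equation}\label{eq:curve}
w(\varepsilon)=\big(\varepsilon\sigma,\ \varepsilon y_1+\ldots+\varepsilon^{r-1}y_{r-1}\big).
\end{equation}
For $1\le j\le r-1$ we define the Taylor coefficients
\begin{equation}\label{eq:NB}
N_j(\sigma,y)=\frac1{j!}\,\partial_\varepsilon^jF\big(w(\varepsilon)\big)\Big|_{\varepsilon=0},\qquad
B_j(\sigma,y)=\frac1{j!}\,\partial_\varepsilon^jG\big(w(\varepsilon)\big)\Big|_{\varepsilon=0}.
\end{equation}
We will see in \S\ref{sec:tay} that these depend only on $\sigma$ and $y_1,\ldots,y_{j-1}$. The expansion functions $Y=(Y_1,\ldots,Y_{r-1})$ can hence be defined recursively as the mild solutions of the linear equations
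\begin{equation}\label{eq:Y}
\mathrm dY_j=[AY_j+N_j(\sigma,Y)]\dd t+B_j(\sigma,Y)\dd W^Q_t,\qquad Y_j(0)=\mathbf 1_{j=1}\,\delta V_* .
\end{equation}
The residual $Z$ is then determined by \eqref{eq:decomp}.

\subsection{Residual estimates}

Write $\beta=\min\{\beta_{\rm tw},2\pi^2/|\mathbb T|^2\}$, or $\beta=\beta_{\rm tw}$ if $d=1$, and recall that $\alpha^2=\delta^2+\sigma^2\ln T$. The size of the decomposition is measured by
\begin{align*}
\mathcal N_{\rm res}(t)&=\norm{Z(t)}_{H^{k_*}}^2+\int_0^te^{-2\beta(t-t')}\norm{Z(t')}_{H^{k_*+1}}^2\dd t',\\
\mathcal N_{\rm full}(t)&=\sum_{j=1}^{r-1}\alpha^{2(r-j)}\norm{Y_j(t)}_{H^{k_j}}^2+\mathcal N_{\rm res}(t).
\end{align*}
The associated exit time is
\[
t_{\rm st}(\eta;\sigma,\delta,T)=\inf\{0\le t<\tau_\infty:\ \mathcal N_{\rm full}(t)>\eta\alpha^{2(r-1)}\},
\]
with the value $\tau_\infty$ if there is no such $t$. The following result is \cite[Thm.~2.4]{BHH}, in which we can take both smallness constants $\delta_\eta$ and $\delta_\sigma$ equal to one.

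\begin{thm}[see \S\ref{sec:stb}]\label{thm:main}
Assume \textnormal{(HNL)}, \textnormal{(HTw)}, \textnormal{(Hq)} and \textnormal{(H$V_*$)}. There is a constant $0<\mu<1$ so that
\begin{equation}\label{eq:main}
\mathbb P\big(t_{\rm st}(\eta;\sigma,\delta,T)<T\big)\le2T\exp\Big(-\mu\frac{\eta^{1/r}}{\sigma^{2/r}}\Big)
\end{equation}
holds whenever $T\ge3$, $0<\eta\le1$, $0<\sigma\le1$ and $\delta^2<\mu\eta$.
\end{thm}

We deduce it from a version in which the scale $\lambda$ is left free.

\begin{thm}[see \S\ref{sec:stb}]\label{thm:scale}
Under the same assumptions, there is a constant $0<\mu_0<1$ with the following property. Let $T\ge3$, $\sigma>0$, $\delta\ge0$ and $0<\lambda\le1$ satisfy $\alpha^2\le\mu_0\lambda^2$. Then, with probability at least $1-\exp(-\mu_0\lambda^2/\sigma^2)$, we have $\tau_\infty=T$ and
\begin{equation}\label{eq:scale}
\sum_{j=1}^{r-1}\lambda^{-2j}\norm{Y_j(t)}_{H^{k_j}}^2+\lambda^{-2r}\mathcal N_{\rm res}(t)\le1\qquad\text{for all }0\le t<T .
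\end{equation}
\end{thm}

\section{Coercivity}\label{sec:lin}

In this section we construct an inner product in which $A$ is strictly dissipative transverse to the translational mode. We write
\[
P^\perp v=v-|\mathbb T|^{1-d}\langle v,\psi\rangle\Phi_0'
\]
for the projection that removes this mode. Note that $\langle Av,\psi\rangle=0$ for all $v\in H^2$.

\begin{prop}\label{prop:form}
There is a constant $K_0\ge1$ so that for each integer $k_*\le k\le k_1$ there is an inner product $[\cdot,\cdot]_k$ on $H^k$ with the following properties.
\begin{itemize}
\item[(i)] We have $\norm{v}_{H^k}^2\le[v,v]_k\le K_0\norm{v}_{H^k}^2$.
\item[(ii)] It extends to $H^{k-1}\times H^{k+1}$, with $|[h,v]_k|\le K_0\norm{h}_{H^{k-1}}\norm{v}_{H^{k+1}}$.
\item[(iii)] If $v\in H^{k+1}$ and $\langle v,\psi\rangle=0$, then $2[Av,v]_k\le-\norm{v}_{H^{k+1}}^2$.
\end{itemize}
\end{prop}

The only spectral information that we require is decay in $L^2$.

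\begin{lem}\label{lem:decay}
We have $\norm{e^{tA}P^\perp v}_{L^2}\le Ke^{-\beta t}\norm{v}_{L^2}$ for all $t\ge0$ and $v\in L^2$.
\end{lem}

\begin{proof}
Being a lower order perturbation of $\partial_x^2$, the operator $\Ltw$ generates an analytic semigroup on $L^2(\R;\R^n)$. Such a semigroup decays on a spectral subspace at any rate smaller than the gap between the corresponding spectrum and the imaginary axis \cite[\S1.5]{Henry}. By (HTw), the semigroup $e^{t\Ltw}$ therefore decays at the rate $\beta_{\rm tw}$ on the functions orthogonal to $\psi$. Since it fixes $\Phi_0'$, it is bounded on the whole space.

Now expand $P^\perp v$ in a Fourier series with respect to $x_\perp$. The zero mode is orthogonal to $\psi$ and evolves under $e^{t\Ltw}$. Every other mode evolves under $e^{t\Ltw}$ multiplied by a scalar factor of size at most $e^{-2\beta t}$. The bound follows from Parseval's identity.
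\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:form}]
We extend the $H^k$ inner product to $H^{k-1}\times H^{k+1}$ in the usual way. For $v\in H^{k+1}$ we have $\langle\Delta v,v\rangle_{H^k}=\norm{v}_{H^k}^2-\norm{v}_{H^{k+1}}^2$ and $\langle\partial_xv,v\rangle_{H^k}=0$, while multiplication by $Df(\Phi_0)$ is bounded on $H^k$. Interpolation hence gives a constant $\kappa>0$ for which
\begin{equation}\label{eq:garding}
2\langle Av,v\rangle_{H^k}\le-2\norm{v}_{H^{k+1}}^2+K\norm{v}_{H^k}^2\le-\norm{v}_{H^{k+1}}^2+\kappa\norm{v}_{L^2}^2 .
\end{equation}
Define
\[
[h,v]_k=\langle h,v\rangle_{H^k}+\kappa\int_0^\infty\langle e^{tA}P^\perp h,e^{tA}P^\perp v\rangle\dd t .
\]
By Lemma~\ref{lem:decay} the integral is a bounded non-negative form on $L^2$. Since $k\ge1$, this gives (i) and (ii). In the setting of (iii) we have $v\in H^2$, and $P^\perp$ fixes both $v$ and $Av$. Therefore
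\[
2\int_0^\infty\langle e^{tA}P^\perp Av,e^{tA}P^\perp v\rangle\dd t=\int_0^\infty\frac{\mathrm d}{\mathrm dt}\norm{e^{tA}v}_{L^2}^2\dd t=-\norm{v}_{L^2}^2,
\]
which cancels the last term in \eqref{eq:garding}.
\end{proof}

\section{Smoothness}\label{sec:sm}

Here we separate the highest derivatives in $F$ and $\mathcal S$, which appear linearly, from the remaining terms, which are smooth on $H^k$. We call a map $C^j_b$ if it is $j$ times continuously Fr\'echet differentiable and is bounded together with these derivatives.

\begin{prop}\label{prop:sm}
There is a radius $0<\rho\le1$ so that the following holds for $1\le j\le r$ and $k=k_j$. For $v\in H^{k+1}$ with $\norm{v}_{H^k}<\rho$ we have
\begin{equation}\label{eq:split}
F(\sigma,v)=F_0(v)+\sigma^2F_1(v)+\sigma^2\tilde\nu(v)\partial_x^2v,\qquad
\mathcal S(v)=\mathcal S_0(v)+\partial_xv\,b(v).
\end{equation}
The maps $F_0$, $F_1$, $\mathcal S_0$, $\tilde\nu$ and $b$ are $C^j_b$ on the open ball of radius $\rho$ in $H^k$, with values in $H^{k-1}$, $H^{k-1}$, $HS^k$, $\R$ and $HS(L^2_Q;\R)$ respectively. In addition, $F_0(0)=0$ and $DF_0(0)=0$.
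\end{prop}

In particular, on the set where $|\sigma|<1$ and $\norm{v}_{H^{k_j+1}}<\rho$ we have
\begin{equation}\label{eq:smooth}
F\in C^j_b(\R\times H^{k_j+1};H^{k_j-1}),\qquad \mathcal S\in C^j_b(H^{k_j+1};HS^{k_j}),
\end{equation}
and both $F$ and $DF$ vanish at $(\sigma,v)=(0,0)$.

The proof uses a standard fact about composition operators, which is also the starting point of \cite[\S4]{BHH}. We include the argument for completeness.

\begin{lem}\label{lem:nem}
Let $\Theta\in\{f,g\}$, $1\le j\le r$ and $k=k_j$. Then $v\mapsto\Theta(\Phi_0+v)$ is $C^j_b$ from any ball in $H^k$ into $H^k$.
\end{lem}

\begin{proof}
Since $k>d/2$, we have the embedding $H^k\subset L^\infty$ and the product estimate
\begin{equation}\label{eq:prod}
\norm[\Big]{\prod_a\partial^{\gamma_a}h_a}_{L^2}\le K\prod_a\norm{h_a}_{H^k}\qquad\text{for }\sum_a|\gamma_a|\le k ;
\end{equation}
see \cite[Ch.~13, \S3]{Taylor}. Write $u=\Phi_0+v$ and pick $0\le i\le j$ and $|\gamma|\le k$. The function $\partial^\gamma\big(D^i\Theta(u)[h_1,\ldots,h_i]\big)$ is a finite sum of terms
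\[
D^{i+l}\Theta(u)\big[\partial^{\gamma_1}u,\ldots,\partial^{\gamma_l}u,\partial^{\gamma_1'}h_1,\ldots,\partial^{\gamma_i'}h_i\big],
\]
in which $l\le k$, each $|\gamma_a|\ge1$ and the orders of the spatial derivatives add up to $|\gamma|$.

If $i+l\ge1$, then (HNL) and \eqref{eq:k} show that the coefficient $D^{i+l}\Theta(u)$ is bounded in $L^\infty$ and is Lipschitz as a map from $v\in H^k$ into $L^\infty$. Split $\partial^{\gamma_a}u=\partial^{\gamma_a}\Phi_0+\partial^{\gamma_a}v$, where the first part lies in $L^2\cap L^\infty$. By \eqref{eq:prod}, the term is then an $L^2$-valued function of $v$ that is bounded and Lipschitz on balls, uniformly for $\norm{h_a}_{H^k}\le1$. The same is true for $i=l=0$, because $\Theta$ is Lipschitz and $\Theta(\Phi_0)\in L^2$.

Each map $v\mapsto D^i\Theta(\Phi_0+v)$ is therefore bounded and Lipschitz on balls, with values in the bounded $i$-linear maps on $H^k$. The fundamental theorem of calculus, applied pointwise on $\mathcal D$, identifies each of these maps as the Fr\'echet derivative of the previous one.
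\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sm}]
We have $\chi(v)^{-1}=|\mathbb T|^{d-1}-\langle v,\psi'\rangle$. For small $\rho$ the formulas \eqref{eq:FG} are valid and $\chi$ is $C^j_b$ on the ball. They yield \eqref{eq:split} with
\begin{align*}
F_0(v)&=\Pi(v)\mathcal N_f(v),\qquad\qquad \mathcal S_0(v)=g(u)+\Phi_0'\,b(v),\\
F_1(v)&=\Pi(v)\partial_x\mathcal K_C(v)+\tilde\nu(v)\Big[\Phi_0''-\chi(v)\big(\langle\Phi_0'',\psi\rangle+\langle v,\psi''\rangle\big)\partial_xu\Big].
\end{align*}
The affine map $v\mapsto\partial_xu$ is continuous from $H^k$ into $H^{k-1}$, so $\Pi$ is $C^j_b$ with values in the bounded operators on $H^{k-1}$. By Lemma~\ref{lem:nem} and \eqref{eq:hs}, the maps $\mathcal N_f$, $b$, $\tilde\nu$ and $\mathcal S_0$ are $C^j_b$, where $\mathcal N_f$ takes values in $H^k$.

Since $\psi$ is bounded and $q\in H^k$, the linear map $h\mapsto Q[h^\top\psi]$ is bounded from $L^2$ into $W^{k,\infty}$. Functions in the latter space are multipliers on $H^k$, so $\mathcal K_C$ is $C^j_b$ with values in $H^k$. The claims for $F_0$ and $F_1$ follow from the product rule and the identities $\mathcal N_f(0)=0$ and $D\mathcal N_f(0)=0$.
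\end{proof}

\section{The rescaled expansion}\label{sec:tay}

We now derive and estimate the equation for the process $X$ in \eqref{eq:X}. Write $w_1=(\sigma,y_1)$ and $w_i=(0,y_i)$ for $i\ge2$. Since $DF(0)=0$, the chain rule turns \eqref{eq:NB} into
\begin{equation}\label{eq:chain}
\begin{aligned}
N_j(\sigma,y)&=\sum_{l=2}^j\frac1{l!}\sum_{i_1+\ldots+i_l=j}D^lF(0)[w_{i_1},\ldots,w_{i_l}],\\
B_j(\sigma,y)&=\sigma\sum_{l=0}^{j-1}\frac1{l!}\sum_{i_1+\ldots+i_l=j-1}D^l\mathcal S(0)[y_{i_1},\ldots,y_{i_l}].
\end{aligned}
\end{equation}
All the indices $i_a$ lie between $1$ and $j-1$, so $y_{i_a}\in H^{k_j+1}$ by \eqref{eq:k}. In view of \eqref{eq:smooth}, the maps $N_j$ and $B_j$ are continuous polynomials with values in $H^{k_j-1}$ and $HS^{k_j}$.

By \eqref{eq:garding}, the operator $A$ is coercive for the triple $H^{k_j+1}\subset H^{k_j}\subset H^{k_j-1}$. A linear equation with such an operator, driven by continuous adapted processes in $H^{k_j-1}$ and $HS^{k_j}$, has a unique solution with paths in
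\[
C([0,T];H^{k_j})\cap L^2(0,T;H^{k_j+1}).
\]
This is \cite[Thm.~4.2.4]{LR}, applied after stopping the forcing terms. We may thus solve \eqref{eq:Y} for $j=1,\ldots,r-1$ in turn. The solutions are strong solutions in $L^2$ and hence coincide with the mild ones.

Let $\bH=H^{k_1}\times\cdots\times H^{k_r}$, and let $\bH_\pm$ be the corresponding products with $k_j$ replaced by $k_j\pm1$. We denote their Hilbert norms by $|\cdot|$ and $|\cdot|_\pm$. Fix $0<\lambda\le1$ and put $s=\sigma/\lambda$. For $\bx=(\bx_1,\ldots,\bx_r)\in\bH_+$ we write $\bx'=(\bx_1,\ldots,\bx_{r-1})$ and define $\bF=(\bF_1,\ldots,\bF_r)$ by
\begin{equation}\label{eq:bF}
\begin{aligned}
\bF_j(\bx)&=N_j(s,\bx'),\qquad 1\le j\le r-1,\\
\bF_r(\bx)&=\lambda^{-r}\Big[F\Big(\lambda s,\sum_{j=1}^r\lambda^j\bx_j\Big)-\sum_{j=1}^{r-1}\lambda^jN_j(s,\bx')\Big].
\end{aligned}
\end{equation}
We define $\bG$ in the same way, using $(G,B_j)$ in place of $(F,N_j)$. Replacing $\varepsilon$ by $\lambda\varepsilon$ in \eqref{eq:curve} shows that
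\[
N_j(\lambda s,\lambda\bx_1,\ldots,\lambda^{r-1}\bx_{r-1})=\lambda^jN_j(s,\bx'),
\]
and likewise for $B_j$. Subtracting the equations \eqref{eq:Y} from \eqref{eq:V} and rescaling, we obtain
\begin{equation}\label{eq:sys}
\mathrm dX=[AX+\bF(X)]\dd t+\bG(X)\dd W^Q_t,\qquad X(0)=(\lambda^{-1}\delta V_*,0,\ldots,0)
\end{equation}
for $t<\tau_\infty$, where $A$ acts on each component. The main point of this section is that the following bounds do not involve $\lambda$.

\begin{prop}\label{prop:resc}
Suppose that $0<\lambda\le1$ and $0<s\le\rho/r$, and that $\bx\in\bH_+$ has $|\bx|\le\rho/r$. Then
\begin{equation}\label{eq:resc}
|\bF(\bx)|_-\le K\big[s^2+(s+|\bx|)\,|\bx|_+\big],\qquad
\norm{\bG(\bx)}_{HS(L^2_Q;\bH)}\le Ks\,(1+|\bx|_+).
\end{equation}
In addition, all the components of $\bF(\bx)$ and $\bG(\bx)\xi$ are orthogonal to $\psi$, for every $\xi\in L^2_Q$.
\end{prop}

\begin{proof}
Write $a=s+|\bx|$. We have $a\le1$ and $a^2\le s^2+2a|\bx|_+$, so a bound $Ka^2$ is sufficient for any contribution to $\bF$. For $j<r$, every term of $N_j$ in \eqref{eq:chain} has at least two arguments and every term of $B_j$ carries the noise strength as a factor. Hence
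\[
\norm{\bF_j(\bx)}_{H^{k_j-1}}\le Ka^2,\qquad\norm{\bG_j(\bx)}_{HS^{k_j}}\le Ks .
\]

Turning to the last component, we write $k=k_*$ and consider the curve
\[
w(\varepsilon)=\big(\varepsilon s,y(\varepsilon)\big),\qquad y(\varepsilon)=\sum_{j<r}\varepsilon^j\bx_j,\qquad 0\le\varepsilon\le1 .
\]
It stays in the set where \eqref{eq:smooth} holds with $j=r$, and its derivatives are bounded by $Ka$ in $\R\times H^{k+1}$. The $r$-th derivative of $F(w(\varepsilon))$ is a linear combination of terms
\[
D^lF(w)[w^{(i_1)},\ldots,w^{(i_l)}],\qquad i_1+\ldots+i_l=r .
\]
The term with $l=1$ vanishes because $w$ is a polynomial of degree less than $r$. The others are bounded by $Ka^2$. The $r$-th derivative of $G(w(\varepsilon))=s\varepsilon\mathcal S(y(\varepsilon))$ is bounded by $Ks$. Now abbreviate $y=y(\lambda)$, so that $w(\lambda)=(\sigma,y)$. Taylor's theorem in the single variable $\varepsilon$ gives
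\begin{equation}\label{eq:rem}
\norm[\Big]{F(\sigma,y)-\sum_{j<r}\lambda^jN_j(s,\bx')}_{H^{k-1}}\le K\lambda^ra^2,\qquad
\norm[\Big]{G(\sigma,y)-\sum_{j<r}\lambda^jB_j(s,\bx')}_{HS^k}\le K\lambda^rs .
\end{equation}

It remains to add $z=\lambda^r\bx_r$ to the argument $y$. Note that $\norm{y}_{H^{k+1}}+\norm{z}_{H^k}\le\sqrt r\,|\bx|<\rho$. By \eqref{eq:split} we have
\begin{align*}
F(\sigma,y+z)-F(\sigma,y)&=[F_0(y+z)-F_0(y)]+\sigma^2[F_1(y+z)-F_1(y)]\\
&\qquad+\sigma^2[\tilde\nu(y+z)-\tilde\nu(y)]\partial_x^2y+\sigma^2\tilde\nu(y+z)\partial_x^2z,\\
\mathcal S(y+z)-\mathcal S(y)&=[\mathcal S_0(y+z)-\mathcal S_0(y)]+\partial_xy\,[b(y+z)-b(y)]+\partial_xz\,b(y+z).
\end{align*}
Proposition~\ref{prop:sm} shows that all five maps are bounded and Lipschitz on the ball in $H^k$, and that $\norm{DF_0(v)}\le K\norm{v}_{H^k}$ there. Using $\sigma\le s$ and $\norm{z}_{H^{k+1}}\le\lambda^r|\bx|_+$, we find
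\begin{equation}\label{eq:diff}
\norm{F(\sigma,y+z)-F(\sigma,y)}_{H^{k-1}}\le K\lambda^ra|\bx|_+,\qquad
\norm{G(\sigma,y+z)-G(\sigma,y)}_{HS^k}\le K\lambda^rs|\bx|_+ .
\end{equation}
Adding \eqref{eq:rem} and \eqref{eq:diff} and dividing by $\lambda^r$ establishes \eqref{eq:resc}.

Finally, the factor $\Pi(v)$ in \eqref{eq:FG} ensures that $F$ and $G\xi$ are orthogonal to $\psi$ on the ball. Their Taylor coefficients inherit this property.
\end{proof}

\section{Nonlinear stability}\label{sec:stb}

In this section we estimate the exit time of \eqref{eq:sys} from a small ball and deduce both theorems. We equip $\bH$ with the inner product
\[
[\bx,\tilde\bx]=\sum_{j=1}^r[\bx_j,\tilde\bx_j]_{k_j}.
\]

\subsection{Exit probability}

Our first result bounds the drift and the quadratic variation of $[X,X]$.

\begin{lem}\label{lem:drift}
There are constants $K_1\ge K_0$ and $0<\rho_0\le\rho/r$ with the following property. Let $0<\lambda\le1$ and $0<s\le\rho_0$. If $\bx\in\bH_+$ has $|\bx|\le\rho_0$ and its components are orthogonal to $\psi$, then
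\begin{align}
2[A\bx+\bF(\bx),\bx]+\sum_i[\bG(\bx)e_i,\bG(\bx)e_i]&\le K_1s^2-\tfrac34|\bx|_+^2,\label{eq:drift}\\
4\sum_i[\bx,\bG(\bx)e_i]^2&\le K_1s^2|\bx|_+^2 .\label{eq:qv}
\end{align}
\end{lem}

\begin{proof}
By Propositions~\ref{prop:form} and \ref{prop:resc}, the left-hand side of \eqref{eq:drift} is at most
\[
-|\bx|_+^2+K(s^2+\rho_0|\bx|_+)|\bx|_++Ks^2(1+|\bx|_+)^2\le K's^2-(1-K'\rho_0)|\bx|_+^2,
\]
where $K$ and $K'$ do not depend on $\rho_0$. We choose $\rho_0$ so that $K'\rho_0\le\frac14$. The left-hand side of \eqref{eq:qv} is at most $Ks^2|\bx|^2(1+|\bx|_+)^2$, which suffices because $|\bx|\le\min\{1,|\bx|_+\}$.
\end{proof}

For $t<\tau_\infty$ we introduce the continuous processes
\[
J(t)=\int_0^te^{-2\beta(t-t')}|X(t')|_+^2\dd t',\qquad\mathcal E(t)=[X(t),X(t)]+\tfrac14J(t).
\]
We write $\tau$ for the first time that $\mathcal E\ge\rho_0^2$, setting $\tau=\tau_\infty$ if this does not happen before $\tau_\infty$. Since $\rho_0\le\frac13$, for $t<\tau$ we have
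\begin{equation}\label{eq:before}
|X(t)|\le\rho_0,\qquad|X(t)|^2+J(t)\le4\rho_0^2\le1,\qquad\int_0^t|X(t')|_+^2\dd t'\le e^{2\beta T}.
\end{equation}

\begin{lem}\label{lem:exit}
There is a constant $K_2>0$ so that
\begin{equation}\label{eq:exit}
\mathbb P(\tau<\tau_\infty)\le\exp\Big(K_2\frac{\alpha^2}{\sigma^2}-\frac{\rho_0^2}{2K_1}\frac{\lambda^2}{\sigma^2}\Big)
\end{equation}
holds whenever $T\ge3$, $0<\lambda\le1$, $0<\sigma\le\rho_0\lambda$ and $K_0\delta^2<\rho_0^2\lambda^2$.
\end{lem}

\begin{proof}
We have $\mathcal E(0)\le K_0\delta^2/\lambda^2<\rho_0^2$, and we work on the interval $[0,\tau\wedge\tau_N]$. Testing \eqref{eq:sys} against $\psi$ and using Proposition~\ref{prop:resc}, we see that each $\langle X_j,\psi\rangle$ is constant. It vanishes by (H$V_*$), so Lemma~\ref{lem:drift} applies to $X$.

By \eqref{eq:resc} and \eqref{eq:before}, the process $X$, its drift and its diffusion coefficient are square integrable with values in $\bH_+$, $\bH_-$ and $HS(L^2_Q;\bH)$ respectively. We may hence use the variational It\^o formula
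\[
\mathrm d[X,X]=\Big(2[AX+\bF(X),X]+\sum_i[\bG(X)e_i,\bG(X)e_i]\Big)\dd t+\mathrm dM,\qquad
\mathrm dM=2[X,\bG(X)\dd W^Q_t] ;
\]
see \cite[Thm.~4.2.5]{LR}. In the present setting it follows by applying the ordinary It\^o formula to $(1-\varepsilon\Delta)^{-1}X$ and letting $\varepsilon\downarrow0$. Indeed, these smoothing operators are contractions that converge strongly to the identity on every Sobolev space, so Proposition~\ref{prop:form}(i)--(ii) allows us to use dominated convergence.

Since $J'=|X|_+^2-2\beta J$, Lemma~\ref{lem:drift} gives
\[
\mathrm d\mathcal E\le\Big(K_1s^2-\tfrac12|X|_+^2-\tfrac12\beta J\Big)\dd t+\mathrm dM,\qquad
\mathrm d\langle M\rangle\le K_1s^2|X|_+^2\dd t .
\]
Put $\theta=1/(2K_1s^2)$ and $\beta_0=\min\{1/(4K_0),2\beta\}$. These choices ensure that
\[
\tfrac12\theta\dd\langle M\rangle\le\tfrac14|X|_+^2\dd t,\qquad\beta_0\mathcal E\le\tfrac14|X|_+^2+\tfrac12\beta J .
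\]
The scalar It\^o formula therefore yields
\begin{equation}\label{eq:exp}
\mathrm de^{\theta\mathcal E}=\theta e^{\theta\mathcal E}\big(\mathrm d\mathcal E+\tfrac12\theta\dd\langle M\rangle\big)
\le e^{\theta\mathcal E}\big(\tfrac12-\beta_0\theta\mathcal E\big)\dd t+\theta e^{\theta\mathcal E}\dd M .
\end{equation}
The function $p\mapsto e^p(\frac12-\beta_0p)$ is bounded above on $[0,\infty)$ by $C=e^{1/(2\beta_0)}$. The last term in \eqref{eq:exp} is a martingale, because $\mathcal E$ and $\langle M\rangle$ are bounded by \eqref{eq:before}. Using $\theta\mathcal E(0)\le\delta^2/\sigma^2$, we conclude that
\[
\mathbb E\,e^{\theta\mathcal E(\tau\wedge\tau_N)}\le e^{\delta^2/\sigma^2}+CT\le(1+C)e^{\alpha^2/\sigma^2}\le e^{K_2\alpha^2/\sigma^2}.
\]
Here we have taken $K_2=1+\ln(1+C)$ and used $\alpha^2/\sigma^2\ge\ln T\ge1$.

On the event $\{\tau<\tau_\infty\}$ we have $\mathcal E(\tau\wedge\tau_N)=\rho_0^2$ for all large $N$. Fatou's lemma thus gives $e^{\theta\rho_0^2}\,\mathbb P(\tau<\tau_\infty)\le e^{K_2\alpha^2/\sigma^2}$, which is \eqref{eq:exit}.
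\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:scale}]
Choose
\[
\mu_0=\frac{\rho_0^2}{2K_1(K_2+1)} .
\]
Both $\sigma^2$ and $\delta^2$ are at most $\alpha^2\le\mu_0\lambda^2$, so Lemma~\ref{lem:exit} applies. It shows that $\mathbb P(\tau<\tau_\infty)\le\exp(-\mu_0\lambda^2/\sigma^2)$.

On the complementary event, the bounds \eqref{eq:before} hold for all $t<\tau_\infty$. Since $V=\sum_{j=1}^r\lambda^jX_j$, the supremum and the integral in \eqref{eq:blowup} are finite, which means that $\tau_\infty=T$ almost surely on this event. Finally, the left-hand side of \eqref{eq:scale} is at most $|X(t)|^2+J(t)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\mu=\frac12\mu_0^r$. Suppose first that $\alpha^2>2\mu\eta$. Since $\delta^2<\mu\eta$, we then have $\ln T>\mu\eta/\sigma^2$. Together with $\ln T\ge1$, this gives
\[
\ln T\ge\mu\max\{1,\eta/\sigma^2\}\ge\mu(\eta/\sigma^2)^{1/r}.
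\]
The right-hand side of \eqref{eq:main} hence exceeds one and there is nothing to prove.

In the remaining case $\alpha^2\le\mu_0^r\eta$, we define $\lambda>0$ by
\[
\lambda^{2r}=\eta\alpha^{2(r-1)} .
\]
Then $\lambda^{2r}\le\eta^r\le1$ and $\alpha^{2r}\le\mu_0^r\lambda^{2r}$, so Theorem~\ref{thm:scale} applies. Since $\alpha\le\lambda$, multiplying \eqref{eq:scale} by $\lambda^{2r}$ gives $\mathcal N_{\rm full}(t)\le\lambda^{2r}=\eta\alpha^{2(r-1)}$. On the event described in that theorem we therefore have $t_{\rm st}=\tau_\infty=T$. Consequently,
\[
\mathbb P(t_{\rm st}<T)\le\exp\Big(-\mu_0\frac{\lambda^2}{\sigma^2}\Big)
=\exp\Big(-\mu_0\frac{\eta^{1/r}}{\sigma^{2/r}}\Big(\frac{\alpha^2}{\sigma^2}\Big)^{1-1/r}\Big),
\]
which implies \eqref{eq:main} because $\alpha\ge\sigma$ and $\mu_0\ge\mu$.
\end{proof}

\appendix

\section{List of main functions}\label{app}

We record here the global definitions from \cite[App.~A]{BHH} and match them with our notation. They involve two smooth cut-offs. The function $\chi_{\rm high}$ equals one on $[0,2]$ and zero on $[3,\infty)$. The function $\chi_{\rm low}$ is bounded below by $\frac14|\mathbb T|^{d-1}$ and is the identity on $[\frac12|\mathbb T|^{d-1},\infty)$.

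For general $v$, one replaces $\chi$ in \eqref{eq:aux} by $1/\chi_{\rm low}(\langle\partial_xu,\psi\rangle)$ and multiplies $b$ and $\mathcal K_C$ by $\chi_{\rm high}(\norm{v}_{L^2})^2$. The relation $\tilde\nu=\frac12\norm{b}^2$ is retained. After integrating by parts, the nonlinearities of \cite{BHH} read
\[
\mathcal R_I=\Pi\mathcal N_f,\qquad\mathcal R_{II}=\Pi\partial_x\mathcal K_C,\qquad\Upsilon=\tilde\nu\,\Pi\partial_x^2u,\qquad\mathcal S=g(u)+\partial_xu\,b .
\]
The coefficients in \eqref{eq:V} are
\[
F=\mathcal R_I+\sigma^2\mathcal R_{II}+\sigma^2\Upsilon,\qquad G=\sigma\mathcal S,
\]
which reduce to \eqref{eq:FG} when $\norm{v}_{L^2}$ is small. Substituting this form of $F$ into \eqref{eq:NB} and collecting powers of $\varepsilon$ shows that $N_j$ and $B_j$ are the expressions called $\widetilde N_j$ and $\widetilde B_j$ in \cite[\S2.2]{BHH}. Our processes $Y_j$ and $Z$ thus agree with the ones studied there.

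Finally, with the noise viewed in the frozen frame, the phase is given by
\[
\mathrm d\Gamma=\Big[c_0-\chi\,\big\langle\mathcal N_f+\sigma^2\partial_x\mathcal K_C+\sigma^2\tilde\nu\,\partial_x^2u,\psi\big\rangle\Big]\dd t+\sigma b\dd W^Q_t,
\]
where all the functions are evaluated at $v=V(t)$.

\end{document}
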